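\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\RR{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cK{{\mathcal K}}
\def\cS{{\mathcal S}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[An exterior Serrin-type problem]{The range of solvability of an exterior Serrin-type problem for Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $k$-Hessian equation outside an unknown bounded domain, with $u=0$ and $\partial u/\partial\nu=1$ on the boundary and $u-\frac12x\cdot Ax\to c$ at infinity. For every $k$ and every positive definite $A$, we construct the strictly convex solution for all $c$ below a critical constant, at which convexity degenerates. For $k<d$ and $A$ near the identity this constant is the exact threshold. We also show that the range of $c$ stated by Wang and Wang fails for very anisotropic $A$. For the Poisson equation, smooth solutions exist if and only if $c\le\hat c(A)$, where $\hat c(A)>0$. Finally, we prove symmetry of all $k$-convex solutions, and their uniqueness for $c\le0$.
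\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^d$ be a nonempty bounded open set with smooth boundary and outer unit normal $\nu$. Serrin \cite{Se} showed by moving planes that a connected $\Omega$ must be a ball if it carries a solution of $\Delta u=d$ with constant Dirichlet and Neumann data. Weinberger \cite{We} found an integral proof. Brandolini-Nitsch-Salani-Trombetti \cite{BNST} obtained the same conclusion for the operators $\sigma_k(\lambda(D^2u))$, where $\sigma_k$ is the $k$-th elementary symmetric function and $\lambda(\cdot)$ is the vector of eigenvalues. Related symmetry theorems in exterior and ring-shaped domains are in \cite{Re,WB,Zh}.

This paper concerns the following exterior problem, introduced by Wang-Wang \cite{WW}. Here $d\ge3$, $1\le k\le d$, and both $\Omega$ and $u$ are unknown:
\begin{gather}
\sigma_k(\lambda(D^2u))=\binom dk\quad\text{in }\RR^d\setminus\bar\Omega,\label{eq}\\
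u=0,\quad \partial u/\partial\nu=1\quad\text{on }\partial\Omega,\label{bc}\\
u(x)-Q(x)\to0\quad\text{as }|x|\to\infty,\qquad Q(x):=\tfrac12x\cdot Ax+c.\label{as}
\end{gather}
The matrix $A$ lies in the set $\cA_k$ of symmetric positive definite matrices with $\sigma_k(\lambda(A))=\binom dk$. Its eigenvalues are denoted by $a_1\le\dots\le a_d$. A linear term $b\cdot x$ in $Q$ is removed by a translation, which replaces $c$ by $c-\frac12b\cdot A^{-1}b$.

By a \emph{solution} we mean a pair $(\Omega,u)$ satisfying \eqref{eq}-\eqref{as}, where $u\in C^\infty(\RR^d\setminus\Omega)$ is $k$-convex, that is, $\sigma_j(\lambda(D^2u))>0$ for $j\le k$. It is \emph{convex} if $D^2u\ge0$, and \emph{strictly convex} if $D^2u>0$, on the closed set $\RR^d\setminus\Omega$.

For the Dirichlet problem outside a given domain, condition \eqref{as} goes back to Caffarelli-Li \cite{CL}, and Li-Lu \cite{LL} proved that there is a sharp threshold for $c$ when $k=d$. See \cite{BLL,LiLi,LB,WWW} for Hessian and Hessian quotient equations.

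For the problem \eqref{eq}-\eqref{as}, Wang-Wang found the exact range of $c$ for strictly convex solutions when $A=I$. For general $A$, their Theorems 1.4 and 1.5 state that a strictly convex solution exists whenever
\[
c<\bar c(A):=-\frac1{2a_1},
\]
with an additional upper bound on $a_d$ if $k=1$. That bound is printed as $a_d<1/2$; with the normalization $\operatorname{tr}A=d$, their construction requires $a_d<d/2$. They ask for the sharp constant, and they raise several questions on $k$-convex solutions.

\subsection{Main results}

Our first theorem covers every $k$ and every $A$. We write $\kappa=(\kappa_1,\dots,\kappa_{d-1})$ for the principal curvatures of $\partial\Omega$.

\begin{thm}\label{T1}
Let $d\ge3$, $1\le k\le d$ and $A\in\cA_k$. There is a constant $c_*=c_*(A)$, with
\[
-C(d,a_d/a_1)\le c_*\le\frac{d}{2(d-2)a_1},
\]
that has the following properties.
\begin{itemize}
\item[(i)] For every $c<c_*$ there is exactly one strictly convex solution $(\Omega,u)$.
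\item[(ii)] There is none for $c=c_*$, and $\min_{\partial\Omega}u_{\nu\nu}\to0$ as $c\uparrow c_*$.
\item[(iii)] If $k<d$, then for $c=c_*$ there is a convex solution with $\max_{\partial\Omega}\sigma_k(\kappa)=\binom dk$.
\end{itemize}
\end{thm}

Near the identity, $c_*$ is the sharp constant asked for in \cite[Remark 1.7]{WW}.

\begin{thm}\label{T2}
Let $1\le k\le d-1$ and let $A\in\cA_k$ be sufficiently close to $I$. Then a strictly convex solution exists if and only if $c<c_*(A)$.
\end{thm}

For every $k$ we have $c_*(A)>\bar c(A)$ near $I$; see Remark \ref{lsc}. Far from $I$ the opposite inequality can hold.

\begin{thm}\label{T3}
{\rm(i)} Let $1\le k\le d-1$. There is $\eta>0$ such that, if $A=\operatorname{diag}(a,\alpha,\dots,\alpha)\in\cA_k$ and $a$ is sufficiently small, then no convex solution exists for any $c\ge-(1+\eta)/(2a)$.

{\rm(ii)} Let $k=d$ and $\beta>0$. If $A\in\cA_d$ and $a_1$ is sufficiently small in terms of $d$ and $\beta$, then no solution exists for any $c\ge-\beta/a_1$.
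\end{thm}

\begin{rem}
For $k=1$ the matrices in {\rm(i)} satisfy $a_d<d/2$. So the range $c<\bar c(A)$ in \cite{WW} is incorrect for every $k$, and for $k=d$ it cannot be repaired by a constant factor. The difficulty lies in the double normal estimate, in Lemmas 4.3 and 5.5 of that paper. There the sign of a normal derivative is known at a boundary maximum point, but it is used on the whole boundary. For this reason we prove existence from the beginning, also for very negative $c$.
\end{rem}

For the Poisson equation the problem is elliptic without convexity, and we find the whole range of solvability for every $A$.

\begin{thm}\label{T4}
Let $d\ge3$, $k=1$ and $A\in\cA_1$. There is a constant $\hat c(A)$, with $0<\hat c(A)\le C(d)/a_1$, such that a solution exists if and only if $c\le\hat c(A)$. For $c\le0$ it is unique.
\end{thm}

\subsection{Questions and comments}

Questions 1.10 and 1.14 of \cite{WW} ask about uniqueness and radial symmetry of $k$-convex solutions. There, radial symmetry is proved under the additional decay $u-Q=O(|x|^{-\gamma})$, $\gamma>d$, and for $k\ge2$ also under star-shapedness and $c<0$. None of these hypotheses is needed for smooth solutions.

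\begin{thm}\label{T5}
Let $1\le k\le d$, let $A\in\cA_k$ be diagonal, and let $(\Omega,u)$ be a solution.
\begin{itemize}
\item[(i)] $\Omega$ and $u$ are even in each $x_i$, and $u_i>0$ in $\{x_i>0\}\setminus\Omega$. Moreover $0\in\Omega$, and $u>0$ outside $\bar\Omega$.
\item[(ii)] If $c\le0$, there is no other solution.
\item[(iii)] If $A=I$, then $\Omega$ is a ball $B_{r_0}$ centered at the origin, and
\begin{equation}\label{rad}
u(x)=\int_{r_0}^{|x|}s\big(1+(r_0^{d-k}-r_0^d)s^{-d}\big)^{1/k}ds.
\end{equation}
\end{itemize}
\end{thm}

Part (iii) answers Question 1.14 of \cite{WW} affirmatively. The condition $c\le0$ in (ii) is optimal for $k<d$: when $A=I$, every small $c>0$ gives at least two solutions.

We do not have a formula for $c_*(A)$. We also leave the following question open, apart from the cases covered by Theorem \ref{T2} and the case $A=I$.

\begin{question}
Is it true for every $A\in\cA_k$ that there is no strictly convex solution with $c>c_*(A)$?
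\end{question}

\subsection{Outline of the proof}

As in \cite{WW}, we use the Legendre transform $v$ of $u$, which solves a Robin problem outside the unit ball (Section 2), and we bound tangential second derivatives by means of rotation fields. In Section 3 we build barriers from the operator linearized at infinity; they require no restriction on $A$.

The main point is the double normal estimate in Section 4. Let $c=-R^2$. A maximum principle comparing $p\cdot Dv-v$ with a function of $v$ shows, for $k\ge2$, that a certain quantity dominating $v_{rr}$ on the boundary is either $O(R^{1-k})$ or at least of order $R^{1-k/2}$. For large $R$ it cannot cross this gap along a continuous family. For $k=1$ a blow-up argument takes the place of this alternative.

Theorems \ref{T1} and \ref{T2} are proved in Section 5. Sections 6, 7 and 8 contain the proofs of Theorems \ref{T5}, \ref{T3} and \ref{T4}, respectively.

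\section{The dual problem}

Let $\tilde u$ be the extension of $u$ by zero, and put $\mu=u_{\nu\nu}$ on $\partial\Omega$. Differentiating \eqref{bc} along $\partial\Omega$, we obtain in a principal frame
\begin{equation}\label{bdry}
D^2u=\operatorname{diag}(\kappa,\mu),\qquad \sigma_k(\kappa)+\mu\,\sigma_{k-1}(\kappa)=\binom dk .
\end{equation}
Let $\mathcal H$ be the surface measure on $\partial\Omega$. The distributional Hessian of $\tilde u$ is $D^2u\,\chi_{\RR^d\setminus\Omega}+\nu\otimes\nu\,\mathcal H$. Hence, for a convex solution, $\tilde u$ is a nonnegative convex function on $\RR^d$, and its subdifferential at a point of $\partial\Omega$ is the segment $[0,1]\nu$. For $k=1$, taking the trace gives
\begin{equation}\label{pot}
\tilde u=Q-\mathcal N*\mathcal H+d\,\mathcal N*\chi_\Omega,
\end{equation}
where $\mathcal N>0$ is the fundamental solution of $-\Delta$.

For positive definite matrices $N$ define
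\[
G(N)=\Big(\binom dk\Big/\sigma_k(\lambda(N^{-1}))\Big)^{1/k}.
\]
This is a multiple of $(\sigma_d/\sigma_{d-k})^{1/k}$, so it is elliptic, concave and homogeneous of degree one. With $r=|p|$ and $q(p)=\frac12p\cdot A^{-1}p-c$, the dual problem is
\begin{equation}\label{dual}
\begin{gathered}
G(D^2v)=1,\quad D^2v>0\quad\text{in }\{r\ge1\},\\
v_r=v\quad\text{on }\{r=1\},\qquad v-q\to0\quad\text{as }r\to\infty.
\end{gathered}
\end{equation}

\begin{lem}[cf.\ {\cite[Section 2]{WW}}]\label{Leg}
The Legendre transform $v=\tilde u^*$ is a bijection from strictly convex solutions onto smooth solutions of \eqref{dual}. In the unit ball, $v$ is the support function of $\Omega$. At $p=\nu$ we have $D^2v=\operatorname{diag}(1/\kappa_1,\dots,1/\kappa_{d-1},1/\mu)$.
\end{lem}

\begin{proof}
The subgradients of $\tilde u$ on $\bar\Omega$ fill $\bar B_1$. By strict convexity and quadratic growth, $Du$ is a diffeomorphism from $\RR^d\setminus\Omega$ onto $\{r\ge1\}$. There $D^2v=(D^2u)^{-1}$ and $p\cdot Dv-v=u$, which gives the equation and the boundary condition. Since $q=Q^*$ and the maximizing points tend to infinity, the two asymptotic conditions are equivalent.

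Conversely, extend a solution of \eqref{dual} one-homogeneously into $B_1$. By the Robin condition the extension is $C^1$ away from $0$, and its inner Hessian on the sphere is the tangential block of $D^2v$. So it is convex, and in $B_1$ it is the support function of a smooth uniformly convex body. Its Legendre transform vanishes on this body and is a strictly convex solution outside it.
\end{proof}

\begin{lem}\label{MP}
Let $\mathcal L=a^{ij}\partial_{ij}$ be locally uniformly elliptic and $1<\varrho\le\infty$. Suppose that $\mathcal Lf\ge0$ in $\{1<r<\varrho\}$, $f_r\ge f$ on $\{r=1\}$, and $\limsup_{r\to\varrho}f\le0$. Then $f\le0$.
\end{lem}

\begin{proof}
A positive maximum would be attained on $\{r=1\}$, and there $0\ge f_r\ge f$.
\end{proof}

Let $v$ solve \eqref{dual} and put $L=G^{ij}(D^2v)\partial_{ij}$. By concavity, $L(\underline v-v)\ge0$ whenever $D^2\underline v>0$ and $G(D^2\underline v)\ge1$. If also $\underline v_r\ge\underline v$ on $\{r=1\}$ and $\underline v-q\to0$, then $\underline v\le v$ by Lemma \ref{MP}. In particular \eqref{dual} has at most one solution. Hence $v$ is even, so $0\in\Omega$ and $v>0$ away from the origin.

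Put $\Phi=p\cdot Dv-v$ and $\phi=v-\Phi$. Then $D\Phi=D^2v\,p$, so $\Phi\ge0$ and $v/r$ is nondecreasing in $r$. Differentiating the equation, we get
\begin{equation}\label{id}
Lv=L\Phi=1,\quad L\phi=0;\qquad \Phi=0,\quad \phi_r-\phi=-v_{rr}<0\quad\text{on }\{r=1\}.
\end{equation}
In a frame where $D^2v=\operatorname{diag}(1/\lambda_i)$, the matrix $(G^{ij})$ is diagonal, and
\begin{equation}\label{Gii}
G^{ii}=\frac{\theta_i\lambda_i}k,\qquad \theta_i:=\frac{\lambda_i}{\sigma_k}\frac{\partial\sigma_k}{\partial\lambda_i}\in(0,1],\qquad\sum_i\theta_i=k.
\end{equation}

\section{The sub and super solutions}

Let $L_0=G^{ij}(A^{-1})\partial_{ij}$. Let $M$ be the positive multiple of $(G^{ij}(A^{-1}))^{-1/2}$ whose largest eigenvalue is $1$. In the variable $Mp$, the operator $L_0$ is a multiple of the Laplacian. In this section and the next, $v$ is a solution of \eqref{dual}.

\begin{lem}\label{super}
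For $r\ge1$,
\[
v\le q+\frac{(c+\frac1{2a_1})_+}{d-1}|Mp|^{2-d}.
\]
Consequently $c<\frac d{2(d-2)a_1}$.
\end{lem}

\begin{proof}
Let $f$ be the left side minus the right side. By concavity, $L_0f\ge G(D^2v)-G(A^{-1})=0$. On the unit sphere $|Mp|\le1$, so
\[
f_r-f=-\tfrac12p\cdot A^{-1}p-c+\big(c+\tfrac1{2a_1}\big)_+|Mp|^{2-d}\ge0.
\]
Lemma \ref{MP} gives $f\le0$. At a unit vector with $|Mp|=1$ we obtain $0<v\le\frac1{2a_1}-c+\frac1{d-1}(c+\frac1{2a_1})_+$, which is the bound on $c$.
\end{proof}

From now until the end of Section 5, $A$ ranges over a compact set $\cK\subset\cA_k$, and constants depend only on $d$ and $\cK$ unless stated otherwise. We put
\[
R=\sqrt{\max\{1,-c\}}.
\]

\begin{lem}\label{sub}
There is $\delta\in(0,1)$ such that $v\ge\underline v:=q-R^2\big(1+\sqrt\delta\,|Mp|/R\big)^{-1/2}$.
\end{lem}

\begin{proof}
Let $s=\sqrt\delta|Mp|/R$, $n=Mp/|Mp|$ and $g(s)=-(1+s)^{-1/2}$. Since $g'/s\ge g'/(1+s)$,
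\[
D^2\underline v=A^{-1}+\delta M\Big[g''n\otimes n+\frac{g'}s(I-n\otimes n)\Big]M\ge A^{-1}+\delta(1+s)^{-5/2}N,
\]
where $N=M[-\frac34n\otimes n+\frac12(I-n\otimes n)]M$. The matrix $N$ is bounded, and $G^{ij}(A^{-1})N_{ij}\ge1/C$ because $\frac{d-1}2-\frac34\ge\frac14$. By Taylor's formula, $D^2\underline v>0$ and $G(D^2\underline v)\ge1$ away from $0$ if $\delta$ is small. Also $\underline v(0)=-c-R^2\le0$, so convexity along rays gives $\underline v_r\ge\underline v$ on $\{r=1\}$. The comparison principle of Section 2 applies.
\end{proof}

\begin{lem}\label{far}
There is $\Lambda\ge4$ such that
\begin{gather}
r^m|D^m(v-q)|\le C_mR^2(R/r)^{1/2}\quad\text{for }r\ge\Lambda R,\ m\ge0,\label{f1}\\
|\phi+2c|\le R^2\quad\text{on }\{r=\Lambda R\},\qquad v\le CRr\quad\text{for }1\le r\le\Lambda R.\label{f2}
\end{gather}
If $c\le-1$, then $v\ge R/C$ on $\{r=1\}$.
\end{lem}

\begin{proof}
The last assertion and the case $m=0$ of \eqref{f1} follow from Lemmas \ref{super} and \ref{sub}. We use Savin's theorem \cite{Sa2}: if $F$ is degenerate elliptic, is smooth and uniformly elliptic near $0$, and $F(0)=0$, then a solution of $F(D^2f)=0$ that is small in $L^\infty(B_1)$ is small in $C^{2,\alpha}(B_{1/2})$. Apply it to $F=G(A^{-1}+\cdot)-1$, with $G$ extended by zero off the positive cone, and to $f(y)=4r^{-2}(v-q)(p+ry/2)$. This function is $O((R/r)^{5/2})$. The Schauder estimates then give \eqref{f1}.

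Since $2q-p\cdot Dq=-2c$, enlarging $\Lambda$ gives the first part of \eqref{f2}. The second part follows from the monotonicity of $v/r$.
\end{proof}

\section{The a priori estimates}

\begin{lem}\label{tan}
For $1\le r\le2$ and every unit vector $\tau\perp p$, we have $v_{\tau\tau}\le CR$.
\end{lem}

\begin{proof}
Let $T$ be the generator of the rotations in a $2$-plane. By rotation invariance and concavity, $L(T^2v)\ge0$, and $(T^2v)_r=T^2v$ on $\{r=1\}$. On $\{r=\Lambda R\}$ we have $T^2v\le CR^2$. By \eqref{f2} and the upper bound on $c$, we also have $\phi+C_0\ge R^2$ there, for a constant $C_0\ge0$. So \eqref{id} and Lemma \ref{MP} give
\[
0\le\phi+C_0,\qquad T^2v\le C(\phi+C_0)\qquad\text{for }1\le r\le\Lambda R.
\]
Choose the plane spanned by $p$ and $\tau$. Then $r^2v_{\tau\tau}=T^2v+2v-\phi\le C(v+1)$, since $-C_0\le\phi\le v$. Now use \eqref{f2}.
\end{proof}

The comparison function in the next lemma comes from the radial solution of the Monge-Amp\`ere obstacle problem \cite{Sa1} in $k$ variables.

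\begin{lem}\label{Pf}
If $c\le-1$, then $\Phi\le CR^{1-k}$ on $\{r=2\}$.
\end{lem}

\begin{proof}
Define $f$ on $[0,\infty)$ parametrically by
\[
z=\int_0^s(1+t^k)^{1/k}dt,\qquad z+f(z)=s(1+s^k)^{1/k}.
\]
Then $f'=s^k/(1+s^k)$. It follows that $0\le f(z)\le z^{k+1}$, that $f(z)/z\to1$ as $z\to\infty$, and that
\begin{equation}\label{ode}
(z+f)f''=kf'(1-f').
\end{equation}
The function $f_\varepsilon(z)=\varepsilon R^2f(z/(\varepsilon R^2))$ also solves \eqref{ode}. On $\{r=\Lambda R\}$ we have $R^2\le\phi\le v\le CR^2$, and hence $\Phi\le(1-1/C)v$. So we can fix $\varepsilon>0$, independent of $R$, such that $\Phi\le f_\varepsilon(v)$ on this sphere. The same inequality holds on $\{r=1\}$.

Suppose that it fails somewhere between the two spheres. Let $\sigma>0$ be the least number such that $\Phi\le f_\varepsilon(v+\sigma)$ on the annulus. Equality holds at an interior point. There $D^2v\,p=mDv$, where $m=f_\varepsilon'(v+\sigma)\in(0,1)$. By \eqref{Gii},
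\[
G^{ij}v_iv_j\le\frac1kDv\cdot(D^2v)^{-1}Dv=\frac{p\cdot Dv}{km}=\frac{v+\Phi}{km}.
\]
Using \eqref{id} and \eqref{ode}, we arrive at the contradiction
\[
1=L\Phi\le m+f_\varepsilon''\,G^{ij}v_iv_j\le m+(1-m)\frac{v+\Phi}{v+\sigma+\Phi}<1.
\]
Therefore $\Phi\le f_\varepsilon(v)\le CR^{-2k}v^{k+1}$, and \eqref{f2} finishes the proof.
\end{proof}

The quotient $\Phi/(r-1)$ extends continuously to $\{r=1\}$, where it equals $v_{rr}=1/\mu$. Set
\[
\omega(v)=\max_{1\le r\le2}\frac{\Phi}{r-1}.
\]

\begin{lem}\label{gap}
Let $k\ge2$ and $c\le-1$. Then
\[
\text{either}\quad\omega(v)\le C_1R^{1-k}\qquad\text{or}\qquad\omega(v)\ge C_1^{-1}R^{1-k/2}.
\]
If $A=I$ and $R$ is large, the first alternative holds.
\end{lem}

\begin{proof}
If the maximum is attained on $\{r=2\}$, Lemma \ref{Pf} gives the first alternative. Otherwise it is attained at some $p$ with $1\le r<2$. The nonpositive function $\Phi-\omega\,(r-1)$ has zero value and zero gradient at $p$, even when $r=1$. So its Hessian at $p$ is nonpositive; when $r=1$, note that a quadratic form that is nonpositive on a half-space is nonpositive everywhere.

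The gradient condition reads $D^2v\,p=\omega p/r$. Thus $p$ is an eigenvector, and in the notation of \eqref{Gii} we may take $\lambda_d=r/\omega$. The Hessian condition gives
\[
1=L\Phi\le\frac\omega r\sum_{i<d}G^{ii}\le\frac{\max_{i<d}\lambda_i}{\lambda_d}.
\]
By Lemma \ref{tan}, $\lambda_i\ge1/(CR)$ for $i<d$. Hence
\[
\binom dk=\sigma_k(\lambda)\ge\lambda_d\Big(\max_{i<d}\lambda_i\Big)(CR)^{2-k}\ge\lambda_d^2(CR)^{2-k},
\]
which is the second alternative.

If $A=I$, then $v$ is radial, and $\lambda_i=r/v_r\le C/R$ for $i<d$ by Lemma \ref{far}. In the case just treated all the $\lambda_i$ would then be at most $C/R$. For large $R$ this contradicts the equation.
\end{proof}

\begin{lem}\label{reg}
Let $(\Omega,u)$ be a convex solution with $D^2u\le C_2I$. Then $\partial\Omega$ and $u$ are bounded in every $C^m$ norm in a ball of fixed radius about any boundary point. The radius and the bounds depend only on $d$, $C_2$ and $m$.
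\end{lem}

\begin{proof}
Since $0\le\kappa_i\le C_2$, a ball of radius $1/C_2$ rolls freely in $\Omega$. So $\partial\Omega$ is a graph at a fixed scale. Take $\nu=e_d$ at the given point, and define $\psi$ by $u(x',\psi(x',s))=s$, as in \cite{KN}. The function $\psi$ is bounded in $C^2$. On $\{s=0\}$ it satisfies the oblique condition $\psi_s=(1+|D'\psi|^2)^{1/2}$. As $D^2u$ is linear in $D^2\psi$, the equation $\sigma_k^{1/k}=\text{const}$ remains concave in the second derivatives. It is uniformly elliptic because $D^2u$ is bounded. The boundary $C^{2,\alpha}$ estimate of Lieberman-Trudinger \cite{LT} for such problems, followed by the Schauder estimates, proves the lemma.
\end{proof}

\begin{lem}\label{cpt}
Let $(\Omega_j,u_j)$ be strictly convex solutions with data $(A_j,c_j)\to(A,c)$ in $\cK\times\RR$.
\begin{itemize}
\item[(i)] If $\inf_j\min\mu_j>0$, a subsequence of the $v_j$ converges smoothly to a solution of \eqref{dual}.
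\item[(ii)] If $k<d$, a subsequence converges smoothly up to the boundary to a convex solution with data $(A,c)$.
\end{itemize}
\end{lem}

\begin{proof}
Here the constants may depend on the sequence.

(i) By Lemmas \ref{Leg} and \ref{tan}, $D^2v_j\le CI$ on $\{r=1\}$. Pure second derivatives are subsolutions of the linearized equation, and $D^2v_j\to A_j^{-1}$ at infinity. So the bound holds everywhere. The equation then gives $D^2v_j\ge I/C$. The Evans-Krylov theorem, \cite{LT} and the Schauder estimates give smooth compactness. By \eqref{f1}, the condition at infinity passes to the limit.

(ii) Lemma \ref{tan} gives $\kappa_i\ge1/C$. Since $k\le d-1$ and $\mu>0$, \eqref{bdry} then bounds $\kappa$ and $\mu$ from above. The maximum principle for pure second derivatives of $u_j$ gives $D^2u_j\le CI$ everywhere. We conclude by Lemma \ref{reg}, the interior estimates and Lemma \ref{far}.
\end{proof}

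\begin{lem}\label{k1}
Let $k=1$. If $R$ is sufficiently large, every strictly convex solution satisfies $\mu\ge d/2$.
\end{lem}

\begin{proof}
Otherwise there are solutions with $c_j=-R_j^2\to-\infty$ and $A_j\to A$, and points $x_j\in\partial\Omega_j$ at which $\sum_i\kappa_i=d-\mu>d/2$. By Lemma \ref{far}, after passing to a subsequence, $\Omega_j/R_j$ converges to a convex body $K$ with nonempty interior, and $x_j/R_j\to x_\infty\in\partial K$.

Evaluate \eqref{pot} at $R_jy$, for $y$ in the interior of $K$, and divide by $R_j^2$. The surface term is $O(1/R_j)$, so in the limit
\[
d\,\mathcal N*\chi_K(y)=1-\tfrac12y\cdot Ay.
\]
A convex body whose Newtonian potential is a quadratic polynomial inside it is an ellipsoid \cite{DF,FS}. In particular, $K$ has a unique normal $\nu_\infty$ at $x_\infty$.

If $y\cdot\nu_\infty<0$, then $x_\infty+sy$ is interior to $K$ for some $s>0$. By convexity, $x_j+y\in\Omega_j$ for large $j$. Hence $\Omega_j-x_j$ converges locally to a half-space. Since $0<D^2u_j<dI$, the convergence is smooth by Lemma \ref{reg}. So the curvatures at $x_j$ tend to zero, a contradiction.
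\end{proof}

\section{The strictly convex solutions}

Let $\cS(A)$ be the set of those $c$ for which \eqref{dual} is solvable.

\begin{lem}\label{open}
The set $\{(A,c):c\in\cS(A)\}$ is open in $\cA_k\times\RR$, and $v$ depends smoothly on $(A,c)$.
\end{lem}

\begin{proof}
Let $X^{m}_\gamma$ be the space of functions on $\{r\ge1\}$ with finite norm
\[
\sup_{\varrho\ge1}\varrho^\gamma\|\psi(\varrho\,\cdot)\|_{C^{m,\alpha}(\{1\le r\le2\})}.
\]
By \eqref{f1}, $v-q\in X^2_{1/2}$. The implicit function theorem applies once we know that
\[
(L,\partial_r-1):X^2_{1/2}\to X^0_{5/2}\times C^{1,\alpha}(\partial B_1)
\]
is invertible.

The function $b=|Mp|^{-1/2}$ satisfies $L_0b\le-r^{-5/2}/C$, and $b_r-b<0$ on $\{r=1\}$. Using it as a barrier on expanding annuli, we see that $(L_0,\partial_r-1)$ is invertible. By \eqref{f1}, $b$ satisfies a differential inequality of the same form for $L_s=(1-s)L_0+sL$, $0\le s\le1$, outside a fixed ball. This and the Schauder estimates bound $\|\psi\|_{X^2_{1/2}}$ by the data and the supremum of $|\psi|$ on a fixed annulus. The last term is removed by compactness, because each $(L_s,\partial_r-1)$ is injective by Lemma \ref{MP}. The method of continuity in $s$ completes the proof.
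\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\cK=\{A'\in\cA_k:\lambda_{\max}(A')/\lambda_{\min}(A')\le a_d/a_1\}$. This set is compact and connected, and it contains $I$ and $A$.

For $r_0\ge1$, formula \eqref{rad} defines a strictly convex solution with matrix $I$. Its constant $c$ is continuous in $r_0$, equals $-1/2$ at $r_0=1$, and is at most $-r_0^2/2$. So $(-\infty,-1/2]\subset\cS(I)$.

Fix $c=-R^2$, with $R\ge R_0(d,\cK)$ large. If $k=1$, the set of $A'\in\cK$ with $c\in\cS(A')$ is open by Lemma \ref{open}, and closed by Lemmas \ref{k1} and \ref{cpt}(i).

If $k\ge2$, consider instead the set of $A'\in\cK$ for which $c\in\cS(A')$ and $\omega(v)\le C_1R^{1-k}$. By Lemma \ref{gap} it contains $I$. It is open by Lemmas \ref{open} and \ref{gap}, since $\omega(v)$ varies continuously and $C_1R^{1-k}<C_1^{-1}R^{1-k/2}$. It is closed by Lemma \ref{cpt}(i), since $\mu\ge1/\omega(v)$.

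In both cases the set is all of $\cK$. Thus
\begin{equation}\label{half}
(-\infty,-R_0^2]\subset\cS(A')\qquad\text{for all }A'\in\cK.
\end{equation}
Define $c_*=\sup\{c:(-\infty,c)\subset\cS(A)\}$. The bounds on $c_*$ follow from \eqref{half} and Lemma \ref{super}. Uniqueness was proved in Section 2, so (i) holds. Since $\cS(A)$ is open, $c_*\notin\cS(A)$. Lemma \ref{cpt}(i) then forces $\min\mu\to0$ as $c\uparrow c_*$, which is (ii). Lemma \ref{cpt}(ii) and \eqref{bdry} give (iii).
\end{proof}

\begin{rem}\label{lsc}
By Lemma \ref{open} and \eqref{half}, $c_*$ is lower semicontinuous in $A$. The proof above shows that $c_*(I)>-1/2=\bar c(I)$. Hence $c_*(A)>\bar c(A)$ near $I$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\cK$ be a compact connected neighborhood of $I$ in $\cA_k$, and let $R_0$ be as in \eqref{half}. For $c\in\cS(A)$ put $w=-\partial_cv$. Then $Lw=0$, $w_r=w$ on $\{r=1\}$, and $w\to1$ at infinity. Lemma \ref{MP} gives $0\le w\le1$. As a function of $x=Dv(p)$, we have $w=\partial_cu$, so
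\[
\sigma_k^{ij}(D^2u)w_{ij}=0\quad\text{in }\RR^d\setminus\bar\Omega,\qquad w_\nu=\mu w\quad\text{on }\partial\Omega.
\]
The radii of curvature of $\partial\Omega$ are the eigenvalues of $\nabla^2v+vI$, where $\nabla$ is the connection of the unit sphere. The derivative of this matrix in $c$ is $-(\nabla^2w+wI)$.

We claim that there is $\eta>0$ such that $\nabla^2w+wI>0$ whenever
\[
|A-I|<\eta,\qquad c\ge-R_0^2,\qquad\min\mu<\eta.
\]
If not, take counterexamples with $\eta\to0$. By Lemmas \ref{super} and \ref{cpt}(ii), a subsequence converges smoothly to a convex solution with $A=I$ and $\min\mu=0$. It is radial by Theorem \ref{T5}, whose proof is independent of this section. So $\mu\equiv0$ in the limit.

The barrier $b$ of Lemma \ref{open} shows that $w_j\to1$ at infinity uniformly in $j$. By the Schauder estimates in the variable $x$, a subsequence of the $w_j$ converges smoothly to a solution of the homogeneous Neumann problem that tends to $1$. By Hopf's lemma this solution is identically $1$. The Gauss maps converge smoothly to that of a sphere. Hence $\nabla^2w_j+w_jI\to I$, which proves the claim.

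Now let $|A-I|<\eta$, and suppose that the open set $\cS(A)$ has a component with a finite left endpoint $c_1$. Then $c_1\ge-R_0^2$, and $\min\mu\to0$ as $c\downarrow c_1$ by Lemma \ref{cpt}(i). By the claim, for $c$ slightly larger than $c_1$, the curvatures at each fixed normal direction increase with $c$. Therefore
\[
\mu=\Big(\binom dk-\sigma_k(\kappa)\Big)\Big/\sigma_{k-1}(\kappa)>0
\]
decreases with $c$. This contradicts $\min\mu\to0$ as $c\downarrow c_1$. So $\cS(A)=(-\infty,c_*)$.
\end{proof}

\section{Symmetry and uniqueness}

We use the moving plane method \cite{Se}, in the exterior form of Reichel \cite{Re}; see \cite{WB} for Hessian equations. The additional point here is that $u$ is not assumed to be positive.

\begin{proof}[Proof of Theorem \ref{T5}]
By \eqref{bc}, $\tilde u\ge0$ in a neighborhood of $\bar\Omega$. The set $\RR^d\setminus\bar\Omega$ is connected. Indeed, $u$ is subharmonic, so it would be nonpositive in a bounded component, contrary to \eqref{bc}.

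Let $H_t=\{x_1>t\}$, and let $x^t$ and $\Omega^t$ denote reflections in $\partial H_t$. Let $t_0$ be the critical position in Serrin's method. This means that for $t>t_0$ we have $\bar\Omega\cap H_t\subset\Omega^t$, and $\nu_1>0$ on $\partial\Omega\cap\bar H_t$. For $t=t_0$, the surfaces $\partial\Omega$ and $\partial\Omega^t$ have a common point $x_0\in\bar H_t$ with a common normal. Put $t_1=\max\{t_0,0\}$, and for $t\ge t_1$ put
\[
K_t=\overline{\Omega^t}\cap\bar H_t,\qquad W_t(x)=\tilde u(x)-\tilde u(x^t).
\]
In $H_t\setminus K_t$ the function $W_t$ solves a linear elliptic equation without lower order terms, because the cone of $k$-convex matrices is convex. Also $\liminf W_t\ge0$ at infinity in $H_t$, by \eqref{as}. So $W_t\ge0$ in $H_t$ as soon as $\tilde u\ge0$ on $K_t$. This is the case for large $t$.

Step 1. Suppose that $t\ge t_1$ and that $W_s\ge0$ in $H_s$ for all $s\ge t$. We show that
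\begin{equation}\label{pos}
u_1>0\quad\text{in }H_t\setminus\bar\Omega,\qquad u>0\quad\text{on }K_t\setminus\bar\Omega.
\end{equation}
First, $u_1\ge0$ in $H_t\setminus\bar\Omega$, and $u_1$ solves the linearized equation. A ray in the direction $e_1$ from a point of this set cannot meet $\bar\Omega$, because $\nu_1>0$ on $\partial\Omega\cap H_t$. If $u_1$ vanished at that point, it would vanish on the whole ray by the strong maximum principle, contrary to \eqref{as}.

Next, let $x\in K_t\setminus\bar\Omega$. Then $x\in H_t$, and $u(y)\ge\tilde u(y^t)\ge0$ for $y$ near $x$. If $u(x)=0$, then $Du(x)=0$, which we have just excluded.

By \eqref{pos}, $\tilde u\ge0$ in a neighborhood of $K_t$. So the plane can be moved further if $t>t_1$. We conclude that $W_t\ge0$ and \eqref{pos} hold for all $t\ge t_1$.

Step 2. We show that $t_0\le0$. Suppose that $t=t_0>0$. If $W_t$ vanished on a component $D'$ of $H_t\setminus K_t$, then $\partial D'\cap H_t\subset\bar\Omega$ by \eqref{pos}. The union of $D'$, its reflection and $(\partial D'\cap\partial H_t)\setminus\bar\Omega$ would then be open and closed in $\RR^d\setminus\bar\Omega$. So $u$ would be symmetric in $\partial H_t$, contrary to \eqref{as}. Hence $W_t>0$ in $H_t\setminus K_t$.

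At $x_0$ the function $W_t$ and its gradient, taken from $H_t\setminus K_t$, vanish by \eqref{bc}. If $x_0\in H_t$, this contradicts Hopf's lemma.

If $x_0\in\partial H_t$, then $\nu_1(x_0)=0$. We have $u_{1\nu}(x_0)=0$ by \eqref{bdry}. For $\tau$ tangent to $\partial\Omega\cap\partial H_t$ we have $u_{1\tau}(x_0)=\partial_\tau\nu_1(x_0)=0$, since $\nu_1\ge0$ on that set. So $D^2W_t(x_0)=0$. The coefficients
\[
a^{ij}=\int_0^1\sigma_k^{ij}\big(sD^2u+(1-s)D^2[u(x^t)]\big)ds
\]
of the equation for $W_t$ are Lipschitz, and $a^{1j}=0$ on $\partial H_t$ for $j\ne1$. Under these conditions, Serrin's corner lemma \cite[Lemma 2]{Se} says that a positive solution cannot vanish to second order at a right-angled corner. This is again a contradiction.

Step 3. We apply Steps 1 and 2 in all the directions $\pm e_i$. It follows that $\Omega$ and $u$ are even in each variable, and that $u_i>0$ in $\{x_i>0\}\setminus\Omega$. With any point $x$, the set $\Omega$ contains the box $\prod_i[-|x_i|,|x_i|]$. This proves (i). If $A=I$, the coordinates are arbitrary. So $\Omega$ is a ball and $u$ is radial, and integrating the equation gives \eqref{rad}. This proves (iii).

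For (ii) we use Lavrentiev's scaling argument. Let $(\Omega',u')$ be another solution, and let $s\in(0,1]$ be maximal with $s\Omega\subset\Omega'$. The function $s^2u(x/s)$ solves \eqref{eq} outside $s\bar\Omega$, is nonnegative on $\partial\Omega'$, and has asymptotic constant $s^2c\ge c$. So it is at least $u'$ outside $\Omega'$. If $s<1$, the two boundaries touch, and comparing normal derivatives at a contact point gives $s\ge1$. Hence $\Omega\subset\Omega'$. By symmetry $\Omega=\Omega'$, and then $u=u'$.
\end{proof}

\begin{rem}
Let $k<d$. Formula \eqref{rad} gives a solution for every $r_0>0$, with
\[
c(r_0)=-\frac{r_0^2}2+\int_{r_0}^\infty s\Big[\big(1+(r_0^{d-k}-r_0^d)s^{-d}\big)^{1/k}-1\Big]ds.
\]
For $r_0<1$ the integrand lies between $0$ and $\min\{1,s^{1-d}\}$. For small $r_0$ it is bounded below by a positive constant on $[r_0,2r_0]$. So $c(r_0)\to0^+$ as $r_0\to0$, while $c(1)=-1/2$. Thus every small $c>0$ is attained at least twice. For $k=1$ we find $c(r_0)=\frac{2r_0-dr_0^2}{2(d-2)}$, so that $\hat c(I)=\frac1{2d(d-2)}$.
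\end{rem}

We record one consequence of Theorem \ref{T5}. If $u$ is convex, or if $k=1$, then $Du-Ax\to0$ at infinity. The function $u_i-a_ix_i$ solves the linearized equation and vanishes on $\{x_i=0\}$. Therefore
\begin{equation}\label{grad}
0\le u_i\le a_ix_i+\max_{\partial\Omega\cap\{x_i\ge0\}}(\nu_i-a_ix_i)_+\le a_ix_i+1\qquad\text{in }\{x_i\ge0\}\setminus\Omega.
\end{equation}

\section{Some non-existence results}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Suppose that the statement is false. Then there is a sequence of convex solutions with $a\to0$ and $c\ge-T$, where $T=(1+\eta)/(2a)$ and $\eta\downarrow0$. We omit the index of the sequence. Note that $\alpha\to\alpha_0$, where $\binom{d-1}k\alpha_0^k=\binom dk$. Write $x=(x_1,x')$. By Theorem \ref{T5}, $\tilde u$ is even in $x_1$ and radial in $x'$. Let $\ell e_1\in\partial\Omega$, with $\ell>0$. There $\nu=e_1$.

Step 1. We claim that $\tilde u\ge\frac12x\cdot Ax-T$. Otherwise the difference has a negative minimum. By the maximum principle it is attained in $\bar\Omega$, and by strict concavity in $\Omega$ it is attained at some $x\in\partial\Omega$. Then $Ax$ is a subgradient of $\tilde u$ at $x$, so $|Ax|\le1$. Hence $x\cdot Ax\le1/a\le2T$, and the minimum is not negative. This proves the claim. In particular,
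\[
a\ell\le1+o(1),\qquad |x'|\le Ca^{-1/2}\quad\text{on }\bar\Omega.
\]
On $\partial\Omega$, convexity gives $\nu_1(\ell-x_1)\le|x'|$. So at each boundary point with $x_1\ge0$, either $\nu_1\le Ca^{1/4}$ or $\ell-x_1\le a^{-3/4}$. In both cases $\nu_1-ax_1\le(1-a\ell)_++o(1)$. By \eqref{grad},
\begin{equation}\label{u1}
u_1\le1+a(x_1-\ell)+o(1)\qquad\text{in }\{x_1\ge0\}\setminus\Omega.
\end{equation}

Step 2. By \eqref{grad}, a subsequence of the functions $\tilde u(\ell e_1+y)$ converges locally uniformly to a convex function $U\ge y_1^+$ with $U(0)=0$. It is a viscosity solution of \eqref{eq} in $\{U>0\}$. By \eqref{u1}, and since $\tilde u_1\le0$ for $x_1<0$, the function $U-y_1$ is nonincreasing in $y_1$. In particular it vanishes on the positive $y_1$-axis.

As $y_1\to\infty$, $U-y_1$ decreases to a radial convex function $g(y')$ with $g(0)=0$. This function is a viscosity solution of $\sigma_k=\binom dk$ in $\RR^{d-1}$. Comparing it with $\frac{\alpha_0}2|y'|^2$ on balls gives $g\ge\frac{\alpha_0}2|y'|^2$. Hence
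\[
U\ge P:=y_1+\tfrac{\alpha_0}2|y'|^2,
\]
with equality on the positive $y_1$-axis. Since $k\le d-1$, the function $P$ is a smooth $k$-convex solution of \eqref{eq}, and the equation is uniformly elliptic near $D^2P$. The strong maximum principle gives $U=P$ on the connected set $\{P>0\}$. By convexity, $U=P^+$.

Step 3. Choose $y_0\ne0$ with $P(y_0)=0$, so that $|DP(y_0)|>1$. Choose $\theta\in(0,1)$ with $\theta|DP(y_0)|>1$, and let
\[
\varphi=\theta P+NP^2-|y-y_0|^4.
\]
The matrix $D^2\varphi(y_0)=\theta D^2P+2N\,DP\otimes DP$ is positive definite, and its $\sigma_k$ exceeds $\binom dk$ if $N$ is large. The function $P^+-\varphi$ has a strict local minimum at $y_0$. So, along the sequence, $\tilde u(\ell e_1+\cdot)-\varphi$ has local minima at points tending to $y_0$. At these points $|D\varphi|>1$. They therefore correspond to points outside $\bar\Omega$, because all subgradients on $\bar\Omega$ lie in $\bar B_1$. There $D^2u\ge D^2\varphi$, which contradicts \eqref{eq}.
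\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
For $k=d$ every solution is strictly convex. Suppose that there is a sequence of solutions with $A$ diagonal, $a_1\to0$ and $\tau:=-a_1c\le\beta$. By Lemma \ref{super}, $\tau$ is bounded below, so we may assume that it converges. Put
\[
V(z)=a_1v\big(a_1^{-1/2}A^{1/2}z\big),\qquad E=\{z\cdot Az\le a_1\}.
\]
Then $V\ge0$ is convex on $\RR^d$, $V(0)=0$, and $\det D^2V=1$ outside $E$. The set $E\subset\bar B_1$ contains the segment $[0,e_1]$, and $V$ is linear on this segment. Since $\det A=1$, we have $|E|=a_1^{d/2}|B_1|\to0$.

For $\tau<0$ let $V_\tau=\frac12|z|^2+\tau$. For $\tau\ge0$ let
\[
V_\tau(z)=\int_0^{|z|}(\varrho^d+s^d)^{1/d}ds,
\]
with $\varrho\ge0$ chosen so that $V_\tau-\frac12|z|^2\to\tau$ at infinity. In both cases $V_\tau$ is convex, $V_\tau(0)\le0$, and $\det D^2V_\tau=1$ away from $0$. In the present case $Mp=z$. So the comparison principle of Section 2 and Lemma \ref{super} give
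\[
V_\tau\le V\le\tfrac12|z|^2+\tau+C(d)|z|^{2-d}\qquad\text{outside }E.
\]

A subsequence converges locally uniformly to a convex function $V_\infty$. Let $\tau$ now denote the limiting value. Then $V_\infty\ge V_\tau$, $V_\infty(0)=0$ and $V_\infty-\frac12|z|^2\to\tau$. By weak continuity of Monge-Amp\`ere measures, $\det D^2V_\infty\ge1$ on $\RR^d$. Comparison with $\frac12|z|^2+\tau$ shows that $\tau\ge0$. Comparison on $\RR^d\setminus\{0\}$ then shows that $V_\infty\le V_\tau$. Thus $V_\infty=V_\tau$. But $V_\infty$ is linear on $[0,e_1]$, and $V_\tau$ is not.
\end{proof}

\section{The Poisson equation}

Let $k=1$ and let $A$ be diagonal. For nonnegative functions, consider the energy
\[
E(U)=\int\big(|DU|^2+2dU+\chi_{\{U>0\}}\big)
\]
on bounded sets. Note that $E(U)+E(W)=E(\min\{U,W\})+E(\max\{U,W\})$.

We use the following facts on local minimizers of $E$, from the theory of Alt-Caffarelli \cite{AC} and Weiss \cite{Wei}. The term $2dU$ is of lower order; see \cite{GS,DET,DS}.
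\begin{itemize}
\item[(a)] $U$ is locally Lipschitz, and $\Delta U=d$ in $\{U>0\}$. If $U$ minimizes in $B_2(x)$ and $U(x)=0$, then $U\le C(d)$ in $B_1(x)$. Locally uniform limits of minimizers are minimizers.
\item[(b)] Blow-ups at free boundary points are nonzero one-homogeneous minimizers of $\int(|DZ|^2+\chi_{\{Z>0\}})$, and their zero sets have positive measure.
\item[(c)] If a blow-up has the form $(x\cdot e)^+$, then near the point the free boundary is smooth, $U$ is smooth up to it, and $|DU|=1$ on it \cite{DS,KN}. Otherwise, iterated blow-ups produce a homogeneous minimizer, not of this form, which is invariant along a subspace $\Pi$ and has a smooth free boundary off $\Pi$.
\end{itemize}

We call a function \emph{coordinate monotone} if, for each $i$, it is even in $x_i$ and nondecreasing in $|x_i|$.

\begin{lem}\label{fb}
Let $U\ge0$ be coordinate monotone, and suppose that it minimizes $E$ near $x_0\in\partial\{U>0\}$. Then the first alternative in {\rm(c)} holds at $x_0$.
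\end{lem}

\begin{proof}
Otherwise let $Z$ and $\Pi$ be as in (c), and put $m=d-\dim\Pi$. For each $i$, either $Z$ is monotone in $x_i$ on all of $\RR^d$, or it is even in $x_i$ and nondecreasing in $|x_i|$. Indeed, this alternative is preserved by blow-up.

Let $S$ be the intersection of $\{Z>0\}$ with the unit sphere of $\Pi^\perp$. Each component of $S$ has first Dirichlet eigenvalue $m-1$, so it fills at least half of the sphere by the Faber-Krahn inequality. By (b), $S$ is connected. Each derivative $Z_j$ is harmonic and homogeneous of degree zero, and $\partial_\nu Z_j=Z_{\nu\nu}Z_j$ on the free boundary.

Suppose that $Z_i$ has one sign and is not identically zero. By Hopf's lemma it has no zero on $\bar S$. Each quotient $Z_j/Z_i$ then attains its maximum, solves an elliptic equation without zero order term, and satisfies the homogeneous Neumann condition. So it is constant. This makes $Z$ linear in $\{Z>0\}$, which was excluded.

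Hence $Z$ is independent of each variable in which it is monotone, and so $Z$ is coordinate monotone. By (b), its zero set contains a point with no zero coordinate. It therefore contains a neighborhood of the origin, and $Z\equiv0$ by homogeneity. This contradicts (b).
\end{proof}

\begin{lem}\label{var}
There is a solution for some $c>0$. If there is a solution for $c_0$, then for every $c<c_0$ there is a solution such that $\tilde u$ minimizes $E$ under compactly supported downward perturbations.
\end{lem}

\begin{proof}
For the first assertion let $\Omega_0=\emptyset$. For the second let $(\Omega_0,u_0)$ be the given solution. We minimize
\[
J(U)=\int_{\RR^d}|D\psi|^2-|\{U=0\}|
\]
over all $U=Q+\psi\ge0$ with $\psi\in\dot H^1(\RR^d)$ and $U=0$ on $\Omega_0$. Hardy's inequality gives $|\{U=0\}\setminus B_\varrho|\le C\varrho^{-2}\int|D\psi|^2$ for large $\varrho$. So $J$ is coercive and weakly lower semicontinuous, and a minimizer $U$ exists.

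Since $\Delta Q=d$, compactly supported perturbations change $J$ and $E$ by the same amount. Thus $U$ is a local minimizer of $E$ outside $\bar\Omega_0$. If $U(x)=0$ with $|x|$ large, then (a) gives $|\psi|\ge a_1|x|^2/4$ on $B_1(x)$. As $\psi\in L^{2d/(d-2)}$, the zero set of $U$ is bounded. So $\psi$ is harmonic near infinity, and $\psi$ and $D\psi$ tend to zero.

Step 1. If $\Omega_0\neq\emptyset$, we show that $U$ vanishes near $\bar\Omega_0$. Let $\Omega_s$ be the $s$-neighborhood of $\Omega_0$, and fix $c'\in(c,c_0)$ close to $c_0$. Let $u^s$ solve $\Delta u^s=d$ outside $\bar\Omega_s$, with $u^s=0$ on $\bar\Omega_s$ and with asymptotic constant $c'$.

We have $u^0=u_0-(c_0-c')h$, where $h$ is harmonic, vanishes on $\partial\Omega_0$ and tends to $1$. By Theorem \ref{T5}, Hopf's lemma and continuity in $s$, there is $\theta<1$ such that, for all small $s$,
\[
u^s>0\quad\text{outside }\bar\Omega_s,\qquad0<\partial_\nu u^s\le\theta\quad\text{on }\partial\Omega_s.
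\]
The function $\xi=(U-u^s)^+$ has compact support and vanishes on $\Omega_0$. Integrating along normals, we find $\int_{\partial\Omega_s}\xi\le(1+Cs)\int_{\Omega_s}|D\xi|$. Also $2|D\xi|\le|D\xi|^2+\chi_{\{\xi>0\}}$. For small $s>0$ it follows that
\begin{align*}
0&\ge E(U)-E(\min\{U,u^s\})=E(u^s+\xi)-E(u^s)\\
&\ge\int|D\xi|^2+|\{\xi>0\}\cap\Omega_s|-2\theta\int_{\partial\Omega_s}\xi\ \ge\ \big(1-\theta(1+Cs)\big)\int|D\xi|^2.
\end{align*}
So $\xi=0$, and $U=0$ on $\Omega_s$. Thus $U$ minimizes $E$ near each of its free boundary points.

Step 2. We show by polarization that $U$ is coordinate monotone. For $t>0$, in the notation of Section 6, let $U^\#$ equal $\max\{U(x),U(x^t)\}$ in $H_t$ and $\min\{U(x),U(x^t)\}$ elsewhere. Since
\[
U(x)-U(x^t)=2a_1t(x_1-t)+\psi(x)-\psi(x^t),
\]
and $\psi$ and $D\psi$ tend to zero, $U^\#=U$ outside a compact set. By Theorem \ref{T5}, $U^\#=0$ on $\Omega_0$. The two functions have the same energy, so $U^\#$ also minimizes $J$.

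The positivity set of a minimizer has no bounded component, by the maximum principle. So it is connected, and the minimizer is real analytic on it. Two minimizers that agree near infinity therefore agree everywhere. Hence $U^\#=U$, that is, $U(x)\ge U(x^t)$ in $H_t$. The same holds in each direction $\pm e_i$, so $U$ is coordinate monotone.

Step 3. By Lemma \ref{fb}, $U$ is a solution, with $\Omega$ the interior of $\{U=0\}$, provided that this zero set is nonempty. This is clear if $\Omega_0\ne\emptyset$. If $\Omega_0=\emptyset$, take $c=\varrho^2$. Use the competitor $\zeta(x/\varrho)Q$, where $\zeta$ is a cutoff equal to $0$ on $B_1$ and to $1$ outside $B_2$. Then $J(U)\le C\varrho^{d+2}-|B_\varrho|<0$ for small $\varrho$, so the zero set has positive measure.
\end{proof}

The next lemma is a calibration by a field of translates. See \cite{EFY} for the minimality of graphical solutions of the one-phase problem.

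\begin{lem}\label{cal}
Let $(\Omega,u)$ be a solution, and let $B$ be a ball with $\bar B\subset\{x_1>0\}$. Then $E(W)\ge E(\tilde u)$ on $B$ for every $W\ge\tilde u$ with $W-\tilde u\in H^1_0(B)$.
\end{lem}

\begin{proof}
By truncation we may assume that $W$ is bounded. For $x\in\bar B$ and $y\ge\tilde u(x)$, Theorem \ref{T5} gives a unique $s\ge0$ such that $x+se_1\notin\Omega$ and $u(x+se_1)=y$. Put $X(x,y)=Du(x+se_1)$. This field is smooth, $|X(x,0)|=1$, and $\operatorname{div}_xX+X\cdot X_y=d$. By the last identity, the first variation of
\[
\mathcal C(W)=\int_B\big(2X(x,W)\cdot DW-|X(x,W)|^2+2dW+1\big)
\]
vanishes identically. So $\mathcal C$ is constant along the segment from $\tilde u$ to $W$. The integrand is zero almost everywhere on $\{W=0\}$, and elsewhere it is at most $|DW|^2+2dW+1$. Equality holds for $W=\tilde u$. Hence $E(W)\ge\mathcal C(W)=\mathcal C(\tilde u)=E(\tilde u)$.
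\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $(\Omega,u)$ be any solution, and put $\varrho=\max_{\partial\Omega}|x|$. By Theorem \ref{T5}, a line parallel to a coordinate axis crosses $\partial\Omega$ transversally at most twice. Since $\sum_i|\nu_i|\ge1$, it follows that $\mathcal H(B_s(x))\le C(d)s^{d-1}$ for every ball. So $\mathcal N*\mathcal H\le C(d)\varrho$ on $\bar\Omega$. Evaluating \eqref{pot} at a farthest boundary point, we obtain
\begin{equation}\label{size}
\tfrac12a_1\varrho^2+c\le C(d)\varrho.
\end{equation}
In particular $c\le C(d)/a_1$.

Let $\hat c$ be the supremum of the values of $c$ for which a solution exists. By Lemma \ref{var}, $\hat c>0$, and there is a solution for every $c<\hat c$. Uniqueness for $c\le0$ is Theorem \ref{T5}(ii). It remains to treat $c=\hat c$.

Take $c_j\uparrow\hat c$, and let $\tilde u_j$ be the solutions given by Lemma \ref{var}. They minimize $E$ under downward perturbations. By Lemma \ref{cal}, they also minimize it under upward perturbations in balls whose closures lie in a half-space $\{\pm x_i>0\}$. By the identity for minima and maxima, they are minimizers in all such balls.

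By \eqref{size}, the sets $\Omega_j$ are uniformly bounded. By \eqref{grad} and \eqref{pot}, a subsequence converges locally uniformly to a coordinate monotone function $U$, with $U(0)=0$ and $U-Q\to0$ at infinity. By (a), $U$ minimizes $E$ near every point other than $0$.

If $U$ vanished only at $0$, then $U-Q$ would be a bounded harmonic function in $\RR^d\setminus\{0\}$ tending to zero. This would give $U=Q$ and $U(0)=\hat c>0$, which is false. So there is a free boundary point other than $0$. By Lemma \ref{fb} the zero set has interior points, and by coordinate monotonicity it contains a neighborhood of $0$. Lemma \ref{fb} now applies at every free boundary point. Hence $U$ is a solution for $c=\hat c$.
\end{proof}

\end{document}
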